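# Trading Cuts for Evaluations in Proportional Cake Cutting

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\varepsilon>0$, we give a deterministic protocol that divides a cake proportionally among $n$ players, in connected pieces, with $O(n)$ cuts and $O(n^{1+\varepsilon})$ evaluations. The best previous deterministic protocol with $O(n)$ cuts uses $O(n^2)$ evaluations. We also prove that every deterministic protocol for connected pieces that uses $C$ cuts and $E$ evaluations satisfies $C\log(2+E/C)=\Omega(n\log n)$. Hence the $\varepsilon$ cannot be removed, and no such protocol is optimal both in cuts and in total queries. For fixed $\eta>0$ and $n(\log n)^{2+\eta}\le E\le n^2$, the bounds match: the optimal number of cuts is $\Theta(n\log n/\log(E/n))$. The same results hold for chores.

**Key words and phrases.** Adversary arguments, cake cutting, chore division, proportionality, query complexity, Robertson–Webb model, trade-offs.

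## 1 Introduction

Proportional cake cutting is a basic problem of fair division [St, EP, RW]. Each of $n$ players has a private valuation of the interval $[0,1]$, and each must receive a piece that she values at $1/n$ or more of the whole. A protocol learns about the valuations through two kinds of queries. A *cut* asks a player to mark off a prescribed value, and an *evaluation* asks for her value of a given piece.

In [St], Steinhaus reported a protocol with $O(n^2)$ cuts and asked how few cuts suffice. In [EP], Even and Paz gave a deterministic protocol with $O(n\log n)$ cuts. They also gave a randomized protocol that uses $O(n)$ cuts and $O(n\log n)$ evaluations in expectation, and they conjectured that no deterministic protocol uses $O(n)$ cuts. Woeginger and Sgall [WS] proved that a deterministic protocol needs $\Omega(n\log n)$ queries in total if the pieces are connected, and Edmonds and Pruhs [EdP] extended this to arbitrary pieces. The same bound holds for randomized protocols with connected pieces [APT], but not with arbitrary pieces [Sh].

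Recently, Arndt, Im, Moseley and Pruhs [AIMP] refuted the conjecture of Even and Paz. Their deterministic Late-Early algorithm uses $O(n)$ cuts and $O(n^2)$ evaluations. Like the protocols in [St, EP], it gives each player one interval. Thus one deterministic protocol is optimal in cuts, another is optimal in total queries, and a randomized protocol attains both bounds at once. Can a deterministic protocol attain both? If it cannot, how many evaluations does it take to save cuts? We answer these questions for connected pieces.

For every $b\ge4$, we give a deterministic protocol that uses

$$O\!\left(n+\frac{n\log n}{\log b}\right)\ \text{cuts}\qquad\text{and}\qquad O\!\left(\frac{b\,n(\log n)^2}{\log b}\right)\ \text{evaluations}.$$

(Logarithms are binary throughout.) In particular, $O(n)$ cuts and $O(n^{1+\varepsilon})$ evaluations suffice. We then prove that every deterministic protocol for connected pieces with at most $C$ cuts and $E$ evaluations satisfies

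$$C\log(2+E/C)\ \ge\ \tfrac1{32}\,n\log(n/4).$$

It follows that with a budget of $cn$ cuts, for any sufficiently large constant $c$, the optimal number of evaluations is $n^{1+\Theta(1/c)}$. For connected pieces, the conjecture of Even and Paz is therefore true of all protocols with $n^{1+o(1)}$ evaluations. Moreover, any such protocol with $O(n\log n)$ queries needs $\Omega(n\log n)$ cuts.

Our protocol uses the splitting step of [AIMP] and adds a screening step before it. Testing a cut is expensive, because every player in the subproblem must evaluate it. We therefore first compare the cuts of a small group of players with one another, and discard those players who could lead to a very unbalanced split.

Our lower bound uses a variant of the instances of [WS], each of which forces one order on the players. The new element is an adversary that accounts separately for the two kinds of queries. It answers as though the players who have cut belong at the left. It then moves unqueried players in front of them, so that their cuts fall in the wrong places.

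Section 2 defines the model and reviews the splitting step. Section 3 gives the protocol, and Section 4 proves the lower bound and combines the two bounds.

## 2 Queries, chains and splits

This section sets up the tools for our protocol. We first reduce proportional division to a problem about linear orders. We then describe how [AIMP] split that problem in two, with proofs in our notation.

Player $p$ has a continuous nondecreasing function $F_p:[0,1]\to[0,1]$ with $F_p(0)=0$ and $F_p(1)=1$. Her value for $[x,y]$ is $F_p(y)-F_p(x)$. The query $\mathit{Cut}(p,\alpha)$ returns a point $x$ with $F_p(x)=\alpha$, and $\mathit{Eval}(p,x)$ returns $F_p(x)$. Answers are truthful, and only queries are counted.

A *connected division* consists of points $0=x_0\le x_1\le\dots\le x_n=1$ and a listing $p_1,\dots,p_n$ of the players, where $p_j$ receives $[x_{j-1},x_j]$. It is *proportional* if every player values her piece at $1/n$ or more.

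Our protocol evaluates and divides the cake only at points returned by earlier cuts, as the model of [WS, AIMP] requires. Our lower bound allows arbitrary points. Some authors also let a query start at a point other than $0$. Such a query can be simulated with one extra evaluation, which affects only the constants in our bounds.

For $1\le j\le n-1$, the *mark* $m_p(j)$ is a point at which $F_p$ equals $j/n$. If there are several such points, we take the first one exhibited by a query to $p$, or an arbitrary one if none is ever exhibited. We set $m_p(0)=0$ and $m_p(n)=1$. Let $\prec_j$ order the players by their marks $m_p(j)$, with ties broken by index.

To *mark $p$ at $j$* is to learn $m_p(j)$, which takes at most one cut. Two players whose marks at $j$ are known can be compared in $\prec_j$ at no cost. If only $x=m_p(j)$ is known, then one evaluation compares $q$ with $p$. Indeed, $m_q(j)$ is less than, equal to, or greater than $x$ according as $F_q(x)$ is greater than, equal to, or less than $j/n$.

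Call a listing $p_1,\dots,p_n$ a *chain* if $p_j\prec_j p_{j+1}$ for $1\le j\le n-1$.

**Lemma 2.1.** *Given a chain, at most $n-1$ further cuts yield a connected proportional division.*

**Proof.** Let $x_0=0$ and $x_j=m_{p_j}(j)$. Then $x_{j-1}\le m_{p_j}(j-1)<m_{p_j}(j)=x_j$. So the piece of $p_j$ contains an interval that she values at $1/n$. ∎

We build a chain recursively. A *subproblem* is a triple $(P,a,T)$, where $P$ is a set of $h$ players who are to fill places $a+1,\dots,a+h$ of the chain, and $T$ is a nonempty subset of $P$. Within a subproblem we count from $a$. Thus, for $1\le j\le h-1$, we write $<_j$ for the restriction of $\prec_{a+j}$ to $P$, and marking at $j$ means marking at $a+j$. If $h\ge2$, we require that $T$ be an initial segment of $<_1$.

A *solution* is a listing $p_1,\dots,p_h$ of $P$ with $p_1\in T$ and $p_j<_jp_{j+1}$ for all $j<h$. In the original problem, $a=0$ and both $P$ and $T$ contain all the players.

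One way to reduce a subproblem is to *peel* it. We mark every player of $T$ at $1$, and let $t$ be the first of them in $<_1$. Since $T$ is an initial segment, $t$ is first in all of $P$. Hence $t$, followed by any solution of $(P\setminus\{t\},a+1,P\setminus\{t\})$, is a solution. Peeling takes at most $|T|$ cuts and no evaluations.

The other way is to *split* it. A player is *late at $j$* if at least $j$ players of $P$ precede her in $<_j$, and is *early at $j$* otherwise. A pair of players is late at $j$ if at least one of the two is late, and is early at $j$ if both are early. Testing a pair at $j$ takes at most $2$ cuts and $2h$ evaluations.

**Lemma 2.2 (after [AIMP]).** *Suppose that a pair of distinct players $p,q\in T$ is late at $j$ and early at $j+1$, where $1\le j\le h-2$. With $O(1)$ cuts and $O(h)$ evaluations, we can form subproblems $(P_1,a,T_1)$ and $(P_2,a+j,T_2)$, of sizes $j$ and $h-j$, such that any solutions of the two concatenate to a solution of $(P,a,T)$.*

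**Proof.** Name the two players so that $q<_jp$. Then $p$ is late at $j$. Compare every player with $p$ at $j$ and at $j+1$, and let

$$X=\{r\in P: r<_jp\},\qquad L=\{r\in X: r<_{j+1}p\}.$$

We have $|X|\ge j$ and $L\cup\{q\}\subseteq X$.

We claim that $|L\cup\{q\}|\le j$. If $q\in L$, this holds because $p$ is early at $j+1$. Otherwise $p<_{j+1}q$, so all of $L\cup\{p\}$ precedes $q$ in $<_{j+1}$. Since $q$ is early at $j+1$, we get $|L|+1\le j$.

Choose a set $P_1$ of size $j$ with $L\cup\{q\}\subseteq P_1\subseteq X$, and let

$$P_2=P\setminus P_1,\qquad T_1=T\cap P_1,\qquad T_2=\{p\}\cup\{r\in P_2:r<_{j+1}p\}.$$

The sets $T_1$ and $T_2$ contain $q$ and $p$, respectively, and are initial segments of the required orders.

A player $r\in T_2\setminus\{p\}$ has $r<_{j+1}p$ and $r\notin L$, so $r\notin X$. Thus $T_2$ is disjoint from $X$, and every player of $P_1$ precedes every player of $T_2$ in $<_j$. This is the condition needed where the two solutions meet. The first player of the concatenation lies in $T_1\subseteq T$. ∎

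As in [AIMP], we find such a $j$ by doubling from both ends. Our version starts at distance $m$ from the ends.

```
func search(p, q, m)
    lo ← m;  hi ← h − m;  d ← 2m
    while 2d < h do
        if the pair is early at d then hi ← d; exit the loop endif
        lo ← d
        if the pair is late at h − d then lo ← h − d; exit the loop endif
        hi ← h − d;  d ← 2d
    endwhile
    while hi − lo > 1 do
        i ← ⌊(lo + hi)/2⌋
        if the pair is late at i then lo ← i else hi ← i endif
    endwhile
    return lo
```

**Lemma 2.3.** *Let $1\le m<h-m$, and let the pair $p,q$ be late at $m$ and early at $h-m$. Then search returns a $j$ with $m\le j<h-m$ such that the pair is late at $j$ and early at $j+1$. It makes $O(\log 2s)$ tests, where $s=\min\{j,h-j\}$.*

**Proof.** Throughout, $m\le lo<hi\le h-m$, and the pair is late at $lo$ and early at $hi$. This proves the first claim.

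Whenever the condition of the first loop is checked, $lo=d/2$ and $hi=h-d/2$. However that loop ends, we then have $d/2\le lo<hi\le h-d/2$ and $hi-lo\le d$. So $s\ge d/2$ for the final value of $d$, and each loop makes $O(\log d)$ tests. ∎

The Late-Early algorithm takes two arbitrary players of $T$, and in effect uses $m=1$. If one of them is early at $1$ or late at $h-1$, it places her at that end. It may therefore spend $\Theta(h)$ evaluations to remove a single player, and $\Theta(n^2)$ in all. The next section removes this source of cost.

## 3 Dividing with Few Evaluations

In this section we give a protocol, with a real parameter $b\ge4$, in which every split leaves at least a $1/b$ fraction of the players on each side. We treat cake first, and give the changes for chores at the end of the section.

Let $m=\lceil h/b\rceil$. We need a pair that is late at $m$ and early at $h-m$. To see that a player is late at $m$, it is enough to find $m$ players who precede her there. To see that she is early at $h-m$, it is enough to find $m$ players who follow her there. Any group of $2m+2$ players contains such a pair together with its witnesses, so the other players need not be consulted. If $T$ is too small to supply the group, then peeling is cheap, and it makes $T$ equal to $P$ in the next call.

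```
func CHAIN(P, a, T)
    h ← |P|;  m ← ⌈h/b⌉
    if h = 1 then return the player in P endif
    if |T| < 2m + 2
    then                                              /* peel */
        Mark every player of T at 1, and let t be the first.
        return t followed by CHAIN(P − {t}, a + 1, P − {t})
    else                                              /* screen and split */
        Let S be any 2m + 2 players of T.
        Mark every player of S at m and at h − m.
        Discard from S its first m players in the order at m.
        Discard from S its last m remaining players in the order at h − m.
        Let p and q be the two players left in S.
        j ← search(p, q, m)
        Form (P1, a, T1) and (P2, a + j, T2) by Lemma 2.2.
        return CHAIN(P1, a, T1) followed by CHAIN(P2, a + j, T2)
    endif
```

**Lemma 3.1.** *CHAIN returns a solution of its subproblem. If a call of size $h$ splits, and the smaller part has size $s$, then $s\ge h/b$. Apart from recursion, that call uses $O(h/b+\log 2s)$ cuts and $O(h\log 2s)$ evaluations.*

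**Proof.** Each of $p$ and $q$ has at least $m$ predecessors in $<_m$, and so is late at $m$. Each has at least $m$ successors in $<_{h-m}$, hence at most $h-m-1$ predecessors, and so is early at $h-m$. Also $m<h-m$, because $h\ge2m+2$.

Thus Lemmas 2.3 and 2.2 apply, and $s\ge m\ge h/b$. Correctness follows by induction on $h$. Screening uses at most $4m+4$ cuts and no evaluations, and the two lemmas bound the remaining cost. ∎

**Lemma 3.2.** *Summed over all calls that split,*

$$\sum h\le\frac{b\,n\log n}{\log b}\qquad\text{and}\qquad\sum\log 2s\le4n.$$

**Proof.** Consider the sum of $h\log h$ over the pending subproblems. It starts at $n\log n$ and never increases. A split decreases it by at least $s\log(h/s)$. This expression is concave in $s$, and $h/b\le s\le h/2$. It is therefore at least the smaller of $(h/b)\log b$ and $h/2$. Since $b\ge4$, it is at least $(h/b)\log b$, and the first bound follows.

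For the second bound, fix $i\ge0$. The calls of size at least $2^i$ form a subtree of the recursion tree. Its leaves have disjoint sets of players, so there are at most $n/2^i$ of them. A split with $s\ge2^i$ has two children in this subtree, so there are at most $n/2^i$ such splits. Now $\log 2s$ is at most twice the number of $i\ge0$ with $2^i\le s$. Hence the sum is at most $2\sum_i n/2^i=4n$. ∎

As an example, take $12$ players with the same strictly increasing $F_p$, so that every order is $1,2,\dots,12$. Without screening, we might choose player $1$ and spend $11$ evaluations only to learn that she goes first. With $b=4$ we have $m=3$, and we may take $S=\{1,\dots,8\}$. Screening discards $1,2,3$ and then $6,7,8$. The pair $4,5$ is late at $4$ and early at $5$. The split gives $P_1=\{1,\dots,4\}$ and $P_2=\{5,\dots,12\}$, with $T_2=\{5\}$. The call on $P_2$ then begins by peeling player $5$.

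**Theorem 3.3.** *For every $b\ge4$, there is a deterministic protocol that finds a connected proportional division with $O(n+n\log n/\log b)$ cuts and $O(bn(\log n)^2/\log b)$ evaluations. The implied constants are absolute. In particular, for every fixed $\varepsilon>0$, there is one with $O(n)$ cuts and $O(n^{1+\varepsilon})$ evaluations.*

**Proof.** Run CHAIN on the original problem and apply Lemma 2.1. By Lemmas 3.1 and 3.2, the calls that split stay within the stated bounds.

At most $n$ calls peel. Such a call uses no evaluations and at most $2m+1\le2h/b+3$ cuts, which is $O(1)$ if $h\le7$. Suppose that $h\ge8$. The next call has $T=P$ and size $h'=h-1\ge7$. It splits, because $2\lceil h'/4\rceil+2\le h'$. So by Lemma 3.2, peeling uses $O(n+n\log n/\log b)$ cuts in total.

For the last statement, take $b=\max\{4,n^{\varepsilon/2}\}$. ∎

In *chore division*, $F_p$ measures cost. The whole interval must be assigned, and a division is proportional if every player's piece costs her at most $1/n$.

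**Theorem 3.4.** *The bounds of Theorem 3.3 also hold for connected proportional division of a chore.*

**Proof.** Run CHAIN with every order $\prec_j$ reversed. The resulting listing has $m_{p_j}(j)\ge m_{p_{j+1}}(j)$ for all $j<n$. Let $x_0=0$ and $x_j=\max_{i\le j}m_{p_i}(i)$, so that $x_n=1$. If $x_{j-1}<x_j$, then $x_j=m_{p_j}(j)$ and $x_{j-1}\ge m_{p_j}(j-1)$. So every piece costs its owner at most $1/n$. ∎

## 4 A Lower Bound for Connected Pieces

In this section we show that a deterministic protocol can save cuts only by making many more evaluations. We describe instances that force one listing of the players, and then an adversary that keeps this listing undetermined for as long as it can. Assume that $n\ge5$.

### 4.1 The Instances

The following is a variant of the construction of Woeginger and Sgall [WS]. Fix disjoint closed intervals $K_1,\dots,K_{n+1}$ of positive length in $(0,1)$, numbered from left to right, and call them *clusters*. In each cluster, every player has one *spike*, which is a closed subinterval of positive length. All spikes are pairwise disjoint.

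Let $\delta=1/(2n^2)$. A player spreads value $\delta$ uniformly over the cake, and value $(1-\delta)/(n+1)$ uniformly over each of her spikes. Her density is thus positive and piecewise constant, and every cut has a unique answer.

An instance *conforms* to a listing $q_1,\dots,q_n$ if the following holds for each $k\le n$. In $K_k$, the spike of $q_k$ lies to the right of the spikes of $q_1,\dots,q_{k-1}$, and to the left of those of $q_{k+1},\dots,q_n$.

**Lemma 4.1.** *If an instance conforms to $q_1,\dots,q_n$, then every connected proportional division gives the $k$-th piece to $q_k$, for every $k$.*

**Proof.** Let $p_k=q_{\pi(k)}$ own the $k$-th piece. A piece that overlaps at most one of its owner's spikes in positive length is worth at most

$$\delta+\frac{1-\delta}{n+1}=\frac{1+n\delta}{n+1}<\frac1n.$$

So every piece overlaps two of its owner's spikes, and contains a whole gap between consecutive clusters. There are $n$ gaps and $n$ pieces. Hence the $k$-th piece contains the gap between $K_k$ and $K_{k+1}$ and no other, and it overlaps the spikes of $p_k$ in those two clusters. It follows that, for $2\le k\le n$, the spike of $p_{k-1}$ in $K_k$ lies to the left of the spike of $p_k$.

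Suppose that $\pi(k-1)\ge k$. In $K_k$, the spike of $p_{k-1}$ is then that of $q_k$ or lies to its right. So the spike of $p_k$ lies to the right of that of $q_k$, and $\pi(k)\ge k+1$. Repeating the argument gives $\pi(n)\ge n+1$, which is impossible. Thus $\pi(k)\le k$ for all $k$, and $\pi$ is the identity. ∎

### 4.2 The Adversary

The adversary maintains an ordered partition of the players into *blocks*. A block of size $h$ that is preceded by $a$ players *owns* the positions $a+1,\dots,a+h$. Initially there is one block.

A player is *touched* if she has been queried since her current block was created. For each position $k\le n$, the adversary keeps a nonempty open interval $Z_k=(l_k,r_k)\subseteq K_k$, called the *zone*. It also keeps a *frontier* $f_k<r_k$. The frontier is set to the midpoint of $Z_k$ whenever the block that owns $k$ is created, and it moves only to the right while that block exists.

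Some spikes are *fixed*, and the others are *free*. Initially $Z_k$ is the interior of $K_k$, the spikes in $K_{n+1}$ are fixed arbitrarily, and all other spikes are free. The *room* of a free spike of $p$ in $K_k$ is $Z_k$ if $p$ is untouched, and is $(f_k,r_k)$ if she is touched.

The adversary keeps the fixed spikes disjoint, and maintains three invariants. In the first two, $B$ denotes the block that owns $k$.

1. In $K_k$, the spikes of players in blocks before $B$ are fixed to the left of $Z_k$. Those of players in blocks after $B$ are fixed to the right of $Z_k$.
2. In $K_k$, the spike of a player $p\in B$ is free, unless it was fixed in answer to a cut since $B$ was created. In that case it lies between the midpoint of $Z_k$ and $f_k$, and we call $(p,k)$ a *hit* of $B$.
3. For each player, every placement of her free spikes in their rooms agrees with all of her answers so far.

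When player $p$ is queried, she becomes touched, and the adversary answers as follows.

- **$\mathit{Eval}(p,x)$.** If $x$ lies in the room $(f_k,r_k)$ of a free spike of $p$, set $f_k\leftarrow x$. Every room of $p$ now lies on one side of $x$. So $F_p(x)$ is determined, and the adversary reports it.
- **$\mathit{Cut}(p,\alpha)$.** Outside the interiors of the clusters, $F_p$ is the same in all instances. So $\alpha$ determines the cluster $K_k$, if any, that contains the answer. If the spike of $p$ in that cluster is free, fix it inside $(f_k,r_k)$ and move $f_k$ to its right endpoint. The answer is now determined, and the adversary reports it.

Rooms only shrink, so these steps preserve the invariants. A cut creates at most one hit, and an evaluation creates none.

From time to time the adversary *refines* a block $B$. It replaces $B$ by a sequence $B_0,B_1,\dots,B_g$ of newly created blocks that partition it. The *front* $B_0$ may be empty, in which case it is dropped. Call the refinement *legal* if both of the following hold.

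- All players of $B_0$ are untouched.
- For every hit $(p,k)$ such that $B_0$ does not own $k$, the new block of $p$ comes strictly before the new block that owns $k$.

**Lemma 4.2.** *After a legal refinement, the adversary can restore the invariants, with all players of the new blocks untouched and with no hits in these blocks.*

**Proof.** Consider a position $k$ of $B$, now owned by $B_i$. Divide $(f_k,r_k)$ into three open thirds. Each third lies in the room of every free spike in $K_k$, and meets no fixed spike. Fix the free spikes of the new blocks before $B_i$ in the left third. Fix those of the new blocks after $B_i$ in the right third.

If $i\ge1$, take the middle third as the new zone. The spike of any hit at $k$ lies to its left, and by legality belongs to a player in an earlier block.

If $i=0$, there are no earlier new blocks, and we take the open left half of the old zone as the new zone. It lies in the rooms of the players of $B_0$, since they are untouched. The spike of any hit at $k$ lies to its right. That spike belongs to a touched player, who is therefore in a later block.

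In both cases, the spikes of $B_i$ in $K_k$ are all free, and their new rooms lie inside their old ones. The new zone lies inside the old zone, so spikes of players outside $B$ remain on the correct side. ∎

If a block has no hits, then every refinement with an empty front is legal. Whenever a block of at most four players appears, the adversary *dissolves* it. That is, it refines the block into singletons in an arbitrary order, and fixes the remaining spike of each singleton in its zone.

A block of size $h\ge5$ is refined as soon as its players have answered a total of $t=\lfloor h/5\rfloor$ queries since its creation. In the following rule, the positions of the block are numbered $1,\dots,h$.

```
proc refine(B)
    c ← the number of hits of B
    For each integer i ≥ 0, let N(i) be the number of hits at positions ≤ i.
    s ← the least i ≥ 0 that maximizes 2N(i) − i
    r ← the least integer r ≥ 0 with 2^r − 1 ≥ c;   u ← 2^r − 1
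    Let the front consist of any s untouched players of B.
    List the players who have a hit at a position greater than s,
        in nondecreasing order of their least such position.
    Append to the list all other players of B outside the front.
    Divide the list, in order, into blocks of sizes 1, 2, 4, ..., 2^(r−1),
        followed by one last block of size h − s − u.
```

The choice of $s$ is the usual "rising sun" argument. It ensures that hits are sparse in every range of positions that begins just after $s$.

For example, let $h=20$, and suppose that four different players have made hits at positions $1,2,7,9$. Then $s=2$ and $u=7$. The new blocks own the positions $\{1,2\}$, $\{3\}$, $\{4,5\}$, $\{6,\dots,9\}$ and $\{10,\dots,20\}$. Two untouched players take the front, ahead of the players who hit $1$ and $2$. The player who hit $7$ goes to position $3$, and the player who hit $9$ goes to the block that owns $\{4,5\}$. No player's new block owns a position that she has hit.

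### 4.3 Analysis of the Adversary

We first check that the rule is legal. We then show that a correct protocol must force the adversary to dissolve every block, and finally we bound the progress that one refinement makes toward that end.

**Lemma 4.3.** *Suppose that the players of a block of size $h\ge5$ have answered at most $t=\lfloor h/5\rfloor$ queries since its creation. Then refine is well defined and legal, and $s\le2c$ and $u\le2c$.*

**Proof.** Since $2N(s)-s\ge2N(0)=0$, we have $s\le2c$. The minimality of $r$ gives $u\le2c$. Also $c\le t$. So there are at least $h-t\ge s$ untouched players, and the last block has size at least $h-4t\ge1$.

Consider the $i$-th listed player who has a hit beyond $s$, and let $s+d$ be her least such position. At least $i$ hits lie in positions $s+1,\dots,s+d$. By the choice of $s$,

$$2i\le2\bigl(N(s+d)-N(s)\bigr)\le d.$$

Since $i\le c\le u$, she is placed in the block of size $2^j$ for which $2^j\le i<2^{j+1}$. The last position of this block is

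$$s+2^{j+1}-1\le s+2i-1<s+d.$$

So her block comes strictly before the owner of each position beyond $s$ that she has hit. ∎

**Lemma 4.4.** *At any time, some instance agrees with all answers given so far. When a correct protocol stops, every block is a singleton.*

**Proof.** At any time we may apply *refine* once to each block of size at least $5$, by Lemma 4.3. No block then has a hit. So we may dissolve all blocks, whatever their sizes, in any internal order. By invariants 3 and 1, the resulting instance agrees with all answers and conforms to the resulting listing.

Suppose that a block of size $h\ge5$ remains when the protocol stops. It has $c\le t-1$ hits, so its last new block has at least $h-4(t-1)\ge5$ players. Ordering these players in two different ways gives two instances that agree with all answers but conform to different listings. By Lemma 4.1, the output is wrong for one of them. Smaller blocks are dissolved on creation, so only singletons remain. ∎

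We measure progress by the potential $\Phi=\sum_B|B|\log|B|$, which is familiar from adversary arguments for sorting.

**Lemma 4.5.** *For every real $b\ge2$, refining a block after $t$ queries and $c$ hits decreases $\Phi$ by at most $14c\log b+18t/b$.*

**Proof.** The decrease is the sum of $y\log(h/y)$ over the sizes $y$ of the new blocks, where a term with $y=0$ is zero.

Let $x=s+u\le4c$. The last block contributes

$$(h-x)\log\Bigl(1+\frac{x}{h-x}\Bigr)\le x\log e\le6c.$$

The blocks of sizes $1,2,\dots,2^{r-1}$ contribute

$$u\log\frac hu+\sum_{j<r}2^j\log\frac u{2^j}\ \le\ u\log\frac hu+\sum_{j<r}2^j(r-j)\ \le\ u\log\frac hu+4c,$$

because the last sum equals $2^{r+1}-r-2\le2u$. The front contributes $s\log(h/s)$.

Since $\log z\le z$ for all $z>0$, every $y>0$ satisfies

$$y\log\frac hy=y\log b+y\log\frac h{by}\le y\log b+\frac hb.$$

Applying this to $y=s$ and $y=u$, we find that the decrease is at most $4c\log b+10c+2h/b$. The lemma follows from $\log b\ge1$ and $h\le5t+4\le9t$. ∎

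**Theorem 4.6.** *Let $n\ge5$. Suppose that a deterministic protocol always finds a connected proportional division, using at most $C$ cuts and at most $E$ evaluations. Then $C>0$ and*

$$C\log(2+E/C)\ \ge\ \tfrac1{32}\,n\log(n/4).$$

**Proof.** Run the protocol against the adversary. By Lemma 4.4, the answers always agree with some instance, so the protocol stops within its budgets. By the same lemma, $\Phi$ falls from $n\log n$ to $0$.

Each player belongs to one dissolved block, of size at most $4$. So dissolving accounts for at most $2n$ of the decrease. The rest comes from calls to *refine*. Over these calls, the values of $c$ sum to at most $C$, and the values of $t$ sum to at most $C+E$. By Lemma 4.5, every $b\ge2$ satisfies

$$n\log(n/4)\le14\,C\log b+18(C+E)/b.$$

If $C=0$, then a large $b$ gives a contradiction. Otherwise take $b=2+E/C$. Then $(C+E)/b\le C\le C\log b$, and the right side is at most $32\,C\log b$. ∎

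**Theorem 4.7.** *Theorem 4.6 also holds for connected proportional division of a chore.*

**Proof.** Keep only the clusters $K_2,\dots,K_n$, and give each spike cost $(1-\delta)/(n-1)$, which exceeds $1/n$. Exchange left and right inside every cluster, both in the definition of conforming and in the adversary. Position $1$ now has no cluster and receives no hits. Only Lemma 4.1 needs a new argument.

No piece may contain a whole spike of its owner. So the interior of every cluster contains a division point. There are $n-1$ clusters and $n-1$ points $x_1,\dots,x_{n-1}$, so $x_{k-1}$ is the only one in $K_k$. In that cluster, the spike of $p_{k-1}$ must extend to the right of $x_{k-1}$, and the spike of $p_k$ must extend to its left. The two spikes are disjoint, so that of $p_{k-1}$ lies to the right of that of $p_k$. This is the mirror image of the condition in the proof of Lemma 4.1, and the second paragraph of that proof applies with left and right exchanged. ∎

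We can now combine the bounds. For either cake or chores, let $C^*(n,E)$ be the least worst-case number of cuts of a deterministic protocol that finds a connected proportional division with at most $E$ evaluations.

**Theorem 4.8.** *The following hold as $n\to\infty$, where $E=E(n)$.*

1. *For fixed $\eta>0$ and $n(\log n)^{2+\eta}\le E\le n^2$,*
$$C^*(n,E)=\Theta\!\left(\frac{n\log n}{\log(E/n)}\right).$$
2. *$C^*(n,E)=O(n)$ if and only if $E\ge n^{1+\Omega(1)}$.*
3. *If $E=O(n\log n)$, then $C^*(n,E)=\Theta(n\log n)$.*

**Proof.** We have $2+E/C\le(2+E/n)\max\{1,n/C\}$ and $C\log(n/C)\le n$. Hence $C\log(2+E/C)\le C\log(2+E/n)+n$, and Theorems 4.6 and 4.7 give

$$C^*(n,E)=\Omega\!\left(\frac{n\log n}{\log(2+E/n)}\right).$$

This proves the lower bound in (1) and the necessity in (2). The sufficiency in (2) is part of Theorems 3.3 and 3.4.

For the upper bound in (1), use those theorems with $b=(E/n)^\gamma$, where $\gamma=\eta/(4+2\eta)$. For large $n$ we have $4\le b\le n$, so the number of cuts is $O(n\log n/\log(E/n))$. Since $(\log n)^2\le(E/n)^{1-2\gamma}$, the number of evaluations is $O(n(E/n)^{1-\gamma})$. This is at most $E$ for large $n$.

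For (3), let $E\le\kappa n\log n$ with $\kappa$ constant, and write $C^*(n,E)=\beta n\log n$. For $n\ge16$, Theorems 4.6 and 4.7 give $\beta\log(2+\kappa/\beta)\ge1/64$. The left side tends to $0$ with $\beta$, so $\beta$ is bounded below by a positive constant.

The matching upper bound is the deterministic protocol of [EP]. In our terms, it marks all $h$ players of a subproblem at $\lfloor h/2\rfloor$, sends the first $\lfloor h/2\rfloor$ of them in that order to the left, and recurses on both parts. This finds a chain with $O(n\log n)$ cuts and no evaluations. ∎

## 5 Conclusion

A deterministic protocol can divide a cake or a chore into connected proportional pieces with $O(n)$ cuts and $O(n^{1+\varepsilon})$ evaluations, but not with $O(n)$ cuts and $n^{1+o(1)}$ evaluations. So no deterministic protocol for connected pieces matches the randomized protocol of Even and Paz. Our two bounds reflect the same cost: with about $b$ rounds of testing, a constant number of cuts per player shrinks the subproblems by a factor of about $b$.

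Two questions remain open. When $E$ grows faster than $n\log n$ but is at most $n(\log n)^{2+o(1)}$, our bounds on the number of cuts can differ by a factor of $O(\log\log n)$. Also, our lower bound depends on the pieces being connected. We do not know whether a deterministic protocol that assigns unions of intervals can use $O(n)$ cuts and $O(n\log n)$ evaluations.
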